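# Large orders and truncation error of the perturbation series for the exponential-cosine-screened Coulomb potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak-screening series is analysed to all orders for every level of the generalized exponential-cosine-screened Coulomb potential, the Yukawa case included. An asymptotic formula is proved for the error left after $k$ terms. It has an explicit prefactor, is accurate to $O(k^{-1/2})$ relative to its amplitude, and is uniform in the screening parameter $\delta$ at weak screening. It gives the growth and sign pattern of the coefficients, and shows that the best truncation has error $\exp[-(\mathrm{const}+o(1))\,\delta^{-1}\ln\delta^{-1}]$ with an explicit constant. The Borel sum of the series is the exact energy.

PACS No: 03.65.Ge

## I. Introduction

The field of a charge in a plasma or a solid is often modelled by

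$$V(r)=-\frac{A}{r}\,e^{-\delta r}\cos(g\delta r),\qquad g\ge0. \tag{1}$$

The case $g=1$ is the exponential-cosine-screened Coulomb (ECSC) potential, and $g=0$ is the Yukawa potential. We set $\hbar=m=A=1$; other values follow by scaling. For the level with $n$ radial nodes and angular momentum $\ell$, put $N=n+\ell+1$ and write the Rayleigh–Schrödinger series as

$$E(\delta)=\sum_{j<k}E_j\delta^j+R_k(\delta),\qquad E_0=-\frac1{2N^2},\quad E_1=1. \tag{2}$$

For $g=1$, Ikhdair [1] obtained second-order formulas for $n\le2$, with terms up to $\delta^6$ and no error estimate. They omit the term $-\delta^5\langle r^4\rangle/30$, so their error is of order $\delta^5$. Perturbative and variational energies were given earlier by Lam and Varshni [2], and hypervirial Padé energies by Lai [3]. Roy [4] computed the levels numerically to about eleven figures.

More is known for $g=0$. The coefficients have been computed to order 100 [5] and to order 400 [6], and a supersymmetric algorithm generates them for all states [7]. The work closest to ours is that of Vainberg, Eletskii, Popov and Alliluev [8,9], who studied high orders by semiclassical arguments. The prediction that the Yukawa coefficients grow roughly like $(k/\ln k)^k$ is, as we recall it, theirs, and we do not claim it. We know of no proof of a large-order formula for (1), and of no asymptotic formula for $R_k(\delta)$.

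In this paper we prove both, for all $n$, $\ell$ and $g$. The result is Eq. (27). One consequence is

$$\max(|E_k|,|E_{k+1}|)^{1/k}=\frac{N\sqrt{1+g^2}\;k}{2e\,[\ln(\sigma k/N)-2+o(1)]},\qquad \sigma=\begin{cases}1,&g=0,\\2,&g>0.\end{cases} \tag{3}$$

The link between large orders and tunnelling is due to Bender and Wu [10], and was made rigorous for the anharmonic oscillator and the Stark effect by Harrell and Simon [11]. We use it in the form of a Cauchy–Heine integral [12]. The added difficulty here is an infinite row of turning points whose actions agree to leading order.

Section II relates energy differences to Wronskians. Section III applies this to (1) and derives the result. Section IV contains concluding remarks.

## II. The Method

Fix $n,\ell,g$. The constants $c,C>0$ and the implied constants depend only on these. We allow complex $\delta$ and set

$$a=1+ig=|a|e^{i\alpha},\qquad \omega=\bar a/a,\qquad \tau=1/|a\delta|,\qquad L=\ln\tau .$$

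Throughout, $\tau$ is sufficiently large. The radial equation is

$$\psi''=\Big[p^2+\frac{\ell(\ell+1)}{r^2}\Big]\psi,\qquad p^2=\kappa^2-\frac{e^{-a\delta r}+e^{-\bar a\delta r}}{r},\qquad \kappa^2=-2E. \tag{4}$$

For $\delta>0$ the potential differs from $-1/r$ by at most $|a|\delta$, so the level stays isolated. The perturbative corrections to the wave function are polynomials times $e^{-r/N}$, and every derivative of $e^{-x}\cos gx$ is bounded for $x\ge0$. The truncated series therefore solve (4) up to $O(\delta^k)$ in norm, and the spectral theorem gives $R_k=O(\delta^k)$ for fixed $k$.

Unless stated otherwise, $E$ lies in the disc $|E-E_0-\delta|\le|\delta|$, so that $\kappa=1/N+O(\delta)$. Let $r_1$ be the zero of $p^2$ near $2N^2$. Fix a large real $r_0$, take the branch of $p$ that is close to $\kappa$ at $r_0$, and put

$$\chi(r)=p^{-1/2}\exp\Big(-\int_{r_1}^r p\,dr\Big).$$

A path is *progressive* if $p\ne0$ on it and $\operatorname{Re}\int p\,dr$ is nondecreasing along it. We use the Liouville–Green theorem [13, Ch. 6, Thm. 11.1]. On a progressive path, the solution with the same Cauchy data as $\chi$ at the final point (asymptotically, if that point is at infinity) satisfies

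$$\psi=\chi(1+\eta),\qquad |\eta|,\ |\eta'/p|\le e^{\mathcal V(r)}-1, \tag{5}$$

$$\mathcal V(r)=\int_r^{\rm end}\Big|p^{-1/2}(p^{-1/2})''-\frac{\ell(\ell+1)}{r^2p}\Big|\,|dr|.$$

Call a progressive path in $\operatorname{Re}r>0$ *admissible* if it consists of:

1. the real interval $[r_0,\tau]$;
2. a part of length $O(\tau L)$ on which $|r|\ge c\tau$, $|p|\ge c/L$ and $|e^{-a\delta r}|+|e^{-\bar a\delta r}|\le C|r|$;
3. optionally, a ray on which $p=\kappa+o(1)$, $\operatorname{Re}dr\ge c|dr|$, and both exponentials decay at a rate at least $c/\tau$.

On the first part the integrand of $\mathcal V$ is $O(r^{-2})$. On the second, $(p^2)^{(j)}=O(\tau^{-j})$ for $j=1,2$, so the integrand is $O(L^5\tau^{-2})$. The ray contributes $O(1/\tau)$. Hence

$$\mathcal V(r)=O(|r|^{-1}+L^6/\tau). \tag{6}$$

An *admissible solution* is one obtained from (5) on an admissible path, with $(\psi'/\psi)(r_0)$ holomorphic in $(E,\delta)$. We write $W[\psi,\tilde\psi]=\psi\tilde\psi'-\psi'\tilde\psi$.

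**Lemma 1.** *An admissible solution $\psi$ is regular at the origin for exactly one energy $\mathcal E_\psi(\delta)$ in the disc. This energy is holomorphic in $\delta$ and equals $E_0+\delta+O(\delta^2)$. For two admissible solutions,*

$$\mathcal E_\psi-\mathcal E_{\tilde\psi}=\tfrac12K_{n\ell}\,W[\psi,\tilde\psi]\,\big(1+O(\tau^{-2/3})\big),\qquad K_{n\ell}=\frac{N^{2N-3}e^{-2N}}{n!\,(n+2\ell+1)!}, \tag{7}$$

*where $W$ is evaluated at $E=\mathcal E_{\tilde\psi}$.*

*Proof.* Let $v$ be the decaying Coulomb solution at energy $E-\delta$. By (5) and (6), for large $r_0$ both $\psi'/\psi$ and $v'/v$ are bounded on $[r_0,\tau]$, with real parts at most $-1/(2N)$. Their difference $h$ obeys

$$h'+\Big(\frac{\psi'}\psi+\frac{v'}v\Big)h=\frac{2(1-e^{-\delta r}\cos g\delta r)}r-2\delta=O(|\delta|^2r).$$

Integrating backwards from $\tau$ gives

$$h(r)=O\big(|\delta|^2r+e^{-(\tau-r)/N}\big). \tag{8}$$

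The regular solution $\varphi$ and its derivative differ at $r_0$ by $O(\delta^2)$ from their Coulomb counterparts at energy $E-\delta$. Thus

$$G(E):=\Big(\frac{\varphi'}\varphi-\frac{\psi'}\psi\Big)(r_0)=G_0(E-\delta)+O(\delta^2),$$

where $G_0$ is the same expression for the Coulomb problem. If $u$ is the normalized Coulomb eigenfunction, Green's identity gives $G_0(E_0)=0$ and $G_0'(E_0)=-2/u(r_0)^2$. Rouché's theorem and the implicit function theorem now give the assertions about $\mathcal E_\psi$.

By Cauchy's estimate, $G'=G_0'(E_0)+O(\delta)$ on the concentric disc of half the radius. Since $G(\mathcal E_{\tilde\psi})=W/(\psi\tilde\psi)(r_0)$, we get

$$\mathcal E_\psi-\mathcal E_{\tilde\psi}=\frac{u(r_0)^2}{2\psi(r_0)\tilde\psi(r_0)}\,W\,(1+O(\delta)).$$

For $E=E_0+\delta+O(\delta^2)$, Eq. (8) also holds with $v=u$. So $u/\psi$ changes by a factor $1+O(\tau^{-2/3})$ between $r_0$ and $R=\tau^{2/3}$. At $R$, with a suitable sign for $u$,

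$$\int_{r_1}^Rp\,dr=\frac RN-N-N\ln\frac{2R}{N^2}+O\big(R^{-1}+|\delta|^2R^2\big),$$

$$u(R)=\frac{(2R/N)^Ne^{-R/N}}{N\sqrt{n!\,(N+\ell)!}}\,\big(1+O(R^{-1})\big).$$

With (5) and (6), these give $u/\psi=K_{n\ell}^{1/2}(1+O(\tau^{-2/3}))$ at $r_0$. The same holds for $\tilde\psi$, and (7) follows. ∎

If the two paths coincide up to a point $r_*$, we can evaluate $W$ there by (5). This gives

$$|\mathcal E_\psi-\mathcal E_{\tilde\psi}|\le C\exp\Big(-2\operatorname{Re}\int_{r_1}^{r_*}p\,dr\Big). \tag{9}$$

## III. Application to the ECSC Potential

### A. The barrier action

Put $b=\alpha/10$ if $g>0$ and $b=1/10$ if $g=0$. Let $\theta_1=\min\{b/4,(\pi/2-\alpha)/3\}$. Near the ray $\arg\delta=\pi-\alpha$ we write

$$t=-\frac1{a\delta}=\tau e^{-i\theta},\qquad |\theta|<2\theta_1,\qquad z=\frac rt .$$

Define $y$ by $p^2=\kappa^2(1-e^y)$, that is,

$$y=z-\ln z-\ln(\sigma\kappa^2t/2)+\varrho(z).$$

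Here $\varrho=0$ if $g=0$, and $\varrho=\ln(1+e^{(\omega-1)z})$ if $g>0$.

On the convex set $D=\{\operatorname{Re}z>L/4,\ |\arg z|<5b\}$ both $\varrho$ and $\varrho'$ are $O(\tau^{-c})$. So $\operatorname{Re}(dy/dz)>0$, and $y$ is univalent on $D$. By Rouché's theorem the inverse $z(y)=L+y+O(\ln L)$ exists on the rectangle $|\operatorname{Re}y|\le L/2$, $|\operatorname{Im}y|\le2bL$. There

$$z'(y)=1+\frac1{z-1}+O(\tau^{-c}),\qquad \operatorname{Im}z=\operatorname{Im}y+O(1).$$

In particular,

$$-C/L\le\pm\arg z'(y)\le C/L^2\qquad\text{when }\pm\operatorname{Im}y\ge0. \tag{10}$$

The turning points in the rectangle are $y=2\pi ij$, with $j$ an integer. We cut horizontally to the right from each of them. Then

$$p\,dr=\kappa t\,z'(y)\,d\Phi,\qquad \Phi(y)=\int_0^y\sqrt{1-e^x}\,dx. \tag{11}$$

The *initial path* is $[r_0,\tau]$ followed by the segment to $r=tz(-L/2)$. On that segment $p=\kappa+O(\tau^{-1/3})$, so the path is progressive. Continue it along the real $y$ axis to the turning point $r_2=tz(0)$, and define

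$$S(t,E)=2\int_{r_1}^{r_2}p\,dr,\qquad S(t)=S(t,E_0+\delta). \tag{12}$$

The function $S(t,E)$ is holomorphic, even for $E$ in a small fixed disc about $E_0$. Up to $y=-L/2$ the integral is $\kappa tz(-L/2)+O(\tau^{2/3}L)$. For the rest we use

$$\int_{-\infty}^0\big(1-\sqrt{1-e^y}\big)dy=2-2\ln2,\qquad z(0)=\ln\big(\tfrac12\sigma\kappa^2t\ln t\big)+O(\ln L/L).$$

The result is $S(t,E)=2\kappa t\,[\ln(2\sigma\kappa^2t\ln t)-2+O(\ln L/L)]$.

Put $s=\ln t$ and $\gamma=\ln(2\sigma/N^2)-2$. For $|\theta|\le\theta_1$ and $0\le j\le3$, Cauchy's estimates give

$$\frac{d^jS}{ds^j}=\frac{2e^s}N\Big[s+\ln s+\gamma+j+O\Big(\frac{\ln L}L\Big)\Big], \tag{13}$$

$$S(t,E)=S(t)+O(\tau L\,|E-E_0-\delta|). \tag{14}$$

By (13), $\operatorname{Im}(dS/ds)=o(\tau)$ for real $s$. Taylor's formula therefore yields

$$\operatorname{Re}S(t)\ge\operatorname{Re}S(\tau)-\frac{\tau|\theta|}N\big(2L|\theta|+o(1)\big). \tag{15}$$

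### B. Auxiliary levels

We use three kinds of admissible solution.

**(i) The physical solution.** Let $|\arg\delta|\le\pi-\alpha-\theta_1/2$. There are rays with $|\arg dr|\le\pi/2-c$ and $|\arg(\delta\,dr)|\le\pi/2-\alpha-c$. Following $[r_0,\tau]$ by such a ray gives an admissible path.

The resulting solution is a multiple of the Jost solution, which behaves as $e^{-\kappa r}$ at infinity. By its Volterra equation and Cauchy's theorem, the Jost solution is holomorphic in $(E,\delta)$ and independent of the ray. Its level is therefore the analytic continuation of $E(\delta)$.

**(ii) The strip solutions.** For odd $m$ with $\pi|m|\le2bL$, let $\psi_m$ have the Cauchy data of $\chi$ at $y_m=1+\pi+i\pi m$. Call its level $\mathcal E_m$.

To reach $y_m$, follow the initial path, go straight in the $y$ plane to $-L/4+i\pi m$, and then go horizontally. On the straight piece $\Phi'=1+o(1)$ and the slope is at most $8b$ in modulus. On the horizontal piece $\Phi'\ge1$. By (11) the path is admissible for $|\theta|<2\theta_1$.

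**(iii) The gap solution.** This is needed only for $g>0$, in the sector $|\arg(-\delta)|<\alpha$. Put $\mu=\cos\theta_1+b\sin\theta_1$, which exceeds $1$. Since $b<g$, we can fix $\epsilon_0>0$ with

$$(1-\epsilon_0)(\cos\theta_1+g\sin\theta_1)>\mu. \tag{16}$$

Take the Cauchy data of $\chi$ at $r_{\rm g}=(1-\epsilon_0)\delta^{-1}\ln(-\delta)$. For any fixed $\epsilon>0$,

$$p=\kappa+O(\tau^{-\epsilon})\quad\text{on the convex set}\quad \operatorname{Re}r\ge\tau,\quad |e^{-a\delta r}|,\,|e^{-\bar a\delta r}|\le C\tau^{1-\epsilon}. \tag{17}$$

For $\epsilon\le\epsilon_0$ this set contains $\tau$ and $r_{\rm g}$. So $[r_0,\tau]$ followed by the segment to $r_{\rm g}$ is admissible.

### C. Differences between the levels

**The main difference.** Consider the segments in the $y$ plane from $y=1$ to $y_{\pm1}$. On them $d\Phi=e^{\mp i\pi/4}\sqrt{e^y-1}\,|dy|$, with the principal root, so $|\arg d\Phi|\le\pi/4$. Both segments are progressive, and $\mathcal V=O(1/\tau)$ on them.

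At $y=1$ the two branches of $p$ are $p_\pm=\mp i\kappa\sqrt{e-1}$, and the two integrals $\int_{r_1}p\,dr$ add up to $S(t,E)$. Hence (5) gives

$$W[\psi_1,\psi_{-1}]=-2i\,e^{-S(t,E)}\big(1+O(1/\tau)\big).$$

By Lemma 1 and (14), for $|\theta|\le\theta_1$,

$$\mathcal E_1-\mathcal E_{-1}=-iK_{n\ell}\,e^{-S(t)}\big(1+O(\tau^{-2/3})\big). \tag{18}$$

**Higher strips.** For $\operatorname{Re}y\le0$ we have $\sqrt{1-e^y}=1-\sum_{j\ge1}c_je^{jy}$ with $c_j>0$. Therefore

$$\Phi(y)=y+\sum_{j\ge1}\frac{c_j}j\,(1-e^{jy}).$$

It follows that $\operatorname{Re}\Phi\ge0$ on the imaginary axis, and that $\operatorname{Im}\Phi=\operatorname{Im}y$ when $\operatorname{Im}y$ is a multiple of $\pi$. Also $|\Phi'|\le\sqrt2$ and $|\arg\Phi'|\le\pi/4$.

So $\operatorname{Re}\Phi$ increases along horizontal lines. The level set $\operatorname{Re}\Phi=-L^{-2}$ is thus a graph $\Gamma$ over the imaginary axis, lying in $-C\le\operatorname{Re}y\le-L^{-2}/\sqrt2$. Along $\Gamma$ we have $|p|\ge c/L$. Moreover $\operatorname{Im}\Phi$ increases with $\operatorname{Im}y$, and arc length is at most $\sqrt2$ times the increase of $\operatorname{Im}y$.

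Let $L^{-3/2}\le\theta\le\theta_1$. Going up $\Gamma$ in the upper half plane, (10) and (11) give

$$\operatorname{Re}(p\,dr)\ge\frac{\tau}{N}(1-o(1))\sin(\theta-CL^{-2})\,d\operatorname{Im}\Phi\ \ge\ \frac{2\tau\theta}{3N}\,d\operatorname{Im}\Phi. \tag{19}$$

For $m>0$ we thus obtain a second admissible path to $y_m$. It follows the initial path, then the real $y$ axis to $\Gamma$, then $\Gamma$ up to height $\pi m$, and then the horizontal line. It lies in the cut rectangle, so it defines the same $\psi_m$.

For $0<m<m'$ these paths coincide up to the point $r_*$ of $\Gamma$ at height $\pi m$. The part of the real $y$ axis between $\Gamma$ and $0$ contributes $O(\tau L^{-2})$ to the action. Equations (14) and (19) then give

$$2\operatorname{Re}\int_{r_1}^{r_*}p\,dr\ge\operatorname{Re}S(t)+\frac{\pi m\tau\theta}N .$$

Combining this with (9) and (15),

$$|\mathcal E_m-\mathcal E_{m'}|\le C\exp\Big[-\operatorname{Re}S(\tau)-\frac{\tau\theta}N\big(\pi m-2L\theta-o(1)\big)\Big]. \tag{20}$$

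The same argument in the lower half plane treats negative $\theta,m,m'$.

**The edges $\theta=\pm\theta_1$.** Let $\pi m=bL+O(1)$. We compare $\psi_{\pm m}$ with the adjacent solution $\psi$ of type (i) or (iii). Fix a small $\epsilon\le\epsilon_0$ and put

$$r_\epsilon=(1-\epsilon)\,tL\,(1\pm ib).$$

This point lies in the set (17), and $\operatorname{Re}r_\epsilon=(1-\epsilon)\mu\tau L$. The path of $\psi$ can be routed from $\tau$ straight to $r_\epsilon$, and then along a ray or straight to $r_{\rm g}$. In the latter case it is progressive by (16). Hence at $r_\epsilon$

$$|\psi|+|\psi'|\le\exp[-(1-\epsilon-o(1))\mu\tau L/N].$$

At its own endpoint $tz(y_{\pm m})=tL(1\pm ib+o(1))$, the solution $\psi_{\pm m}$ obeys the same bound with $\epsilon=0$.

The segment joining the two points has length $O(\epsilon\tau L)$. On it $z\in D$, $|z|\asymp L$ and $\operatorname{Re}z\le\operatorname{Re}z(y_{\pm m})$, so $p$ is bounded independently of $\epsilon$. Gronwall's inequality gives

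$$|W[\psi,\psi_{\pm m}]|\le\exp[-2(\mu-C\epsilon-o(1))\tau L/N].$$

Now $\mu>1$ and $\operatorname{Re}S(\tau)\sim2\tau L/N$. Choosing $\epsilon$ small and using (7), we obtain

$$|\mathcal E_\psi-\mathcal E_{\pm m}|\le\exp[-(1+c)\operatorname{Re}S(\tau)]. \tag{21}$$

### D. The remainder for all states

Let $m_j$ be the least odd integer not below $bj/\pi$. Fix a large integer $j_0$ and put $\delta_1=e^{-j_0}/|a|$. On $0<|\delta|\le\delta_1$ define a bounded, piecewise holomorphic function $\mathcal E$ as follows:

- It is the physical level for $|\arg\delta|<\pi-\alpha-\theta_1$.
- It is $\mathcal E_{\pm1}$ for $0<\pm\theta<L^{-3/2}$.
- It is $\mathcal E_{\pm m_j}$ for $L^{-3/2}<\pm\theta<\theta_1$ and $j<L<j+1$.
- If $g>0$, it is the gap level for $|\arg(-\delta)|<\alpha-\theta_1$. Near the ray $\arg\delta=\alpha-\pi$ it is defined by $\mathcal E(\bar\delta)=\overline{\mathcal E(\delta)}$.

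Let $J$ denote the jump of $\mathcal E$ across the set $\Sigma$ of cuts. On the *main ray* $\theta=0$ the jump is (18). For $g>0$ there is a second, conjugate main ray. Call the remaining cuts $\Sigma'$.

On the curves $|\theta|=L^{-3/2}$ we use (20) with $m=1$. On the arcs $L=j$ we use (20) with $\pi m=bL+O(1)$ and $|\theta|\le b/4$. On the edges we use (21). In every case

$$|J|\le C\exp\big[-\operatorname{Re}S(\tau)-\tau L^{-3/2}/N\big]\qquad\text{on }\Sigma'. \tag{22}$$

Each annulus $j\le L\le j+1$ contains a bounded amount of $\Sigma'$ in the measure $|d\zeta/\zeta|$.

Let $|\arg\delta|\le\pi-\alpha-2\theta_1$ and $|\delta|\le\delta_0=\delta_1/2$. Apply Cauchy's formula to each cell and add. The small circle about the origin does not contribute, because $\mathcal E$ is bounded. This gives

$$E(\delta)=\frac1{2\pi i}\oint_{|\zeta|=\delta_1}\frac{\mathcal E(\zeta)\,d\zeta}{\zeta-\delta}+\frac1{2\pi i}\int_\Sigma\frac{J(\zeta)\,d\zeta}{\zeta-\delta}.$$

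Expanding the kernel to $k$ terms produces an asymptotic power series, which by uniqueness is (2). Hence

$$\frac{R_k(\delta)}{\delta^k}=\frac1{2\pi i}\int_\Sigma\frac{J(\zeta)\,\zeta^{-k}}{1-\delta/\zeta}\,\frac{d\zeta}\zeta+O(\delta_1^{-k}),\qquad |1-\delta/\zeta|\ge c. \tag{23}$$

From now on $\delta>0$. Put $\Psi(s)=ks-S(e^s)$. By (18), the main ray contributes

$$I_k=-\frac{K_{n\ell}}{2\pi}(-a)^k\int_{j_0}^\infty\frac{e^{\Psi(s)}\,(1+O(|e^{-2s/3}|))}{1+a\delta e^s}\,ds. \tag{24}$$

For $g>0$ the conjugate ray contributes $\bar I_k$. The integrand is holomorphic in the half strip $\operatorname{Re}s\ge j_0$, $|\operatorname{Im}s|\le\theta_1$.

By (13), $\operatorname{Re}\Psi''<0$ in the half strip, so $\Psi'$ is univalent there. Rouché's theorem, applied near the real root of $2e^s(s+\ln s+\gamma+1)=Nk$, shows that for large $k$ there is exactly one saddle point $s_k=\ln t_k$. It satisfies

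$$t_k\frac{dS}{dt}(t_k)=k,\qquad t_k\sim\frac{Nk}{2\ln k},\qquad \nu_k:=\operatorname{Im}s_k=O\Big(\frac{\ln\ln k}{\ln^2k}\Big),\qquad B_k:=-\Psi''(s_k)\sim k. \tag{25}$$

Move the contour to the line $s=s_k+x$, with $x$ real. The short vertical piece at $\operatorname{Re}s=j_0$ costs $O(C^k)$. On the new line $\operatorname{Re}\Psi$ is concave, and (13) gives

$$\operatorname{Re}[\Psi(s)-\Psi(s_k)]\le-ck\min(x^2,|x|),$$

$$\Psi(s)-\Psi(s_k)=-\tfrac12B_kx^2+O(k|x|^3)\qquad(|x|\le1).$$

The denominator in (24) has logarithmic derivative at most $1$ in modulus, for every $\delta>0$. The error factor is $1+O(k^{-1/2}e^{|x|})$. Laplace's method therefore gives, uniformly in $\delta$,

$$I_k=\frac{T_k\,\big(1+O(k^{-1/2})\big)}{1+a\delta t_k},\qquad T_k=-\frac{K_{n\ell}}{\sqrt{2\pi B_k}}\,(-at_k)^k\,e^{-S(t_k)}. \tag{26}$$

The terms $O(C^k)$ are negligible because $|T_k|^{1/k}\to\infty$.

It remains to bound the contribution of $\Sigma'$. At the real point $\operatorname{Re}s_k$ we have $\Psi=\Psi(s_k)+O(k\nu_k^2)$ and $\Psi'=O(k|\nu_k|)$. Concavity on the real axis then gives

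$$\operatorname{Re}\Psi(\operatorname{Re}s_k+x)\le\operatorname{Re}\Psi(s_k)+Ck\nu_k^2-ck\min(x^2,|x|).$$

For $|x|\le1$, Eq. (22) supplies an extra factor $\exp(-ck/\ln^{5/2}k)$. This outweighs $e^{Ck\nu_k^2}$, by (25). For $|x|>1$ the last term in the inequality gives more decay still. So $\Sigma'$ contributes $O(|T_k|\exp(-ck/\ln^{5/2}k))$ to (23). Since $|1+a\delta t_k|\asymp1+\delta|t_k|\le Ck$, this too is negligible. We have proved the following.

**Theorem.** *Fix integers $n,\ell\ge0$ and a real $g\ge0$. Let $S(t)$ be the action (12), whose integrand is given by*

$$p^2=\frac1{N^2}+\frac2{at}-\frac{e^{r/t}+e^{\omega r/t}}r .$$

*Define $t_k$, $B_k$ and $T_k$ by (25) and (26), with $K_{n\ell}$ as in (7). There is $\delta_0>0$ such that, as $k\to\infty$, uniformly for $0<\delta\le\delta_0$,*

$$E(\delta)-\sum_{j<k}E_j\delta^j=\delta^k\left[\sigma\operatorname{Re}\frac{T_k}{1+a\delta t_k}+O\Big(\frac{k^{-1/2}\,|T_k|}{1+\delta|t_k|}\Big)\right]. \tag{27}$$

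*In particular, letting $\delta\to0$,*

$$E_k=\sigma\operatorname{Re}T_k+O(k^{-1/2}|T_k|). \tag{28}$$

### E. Consequences

**Signs.** Treat $k$ as a continuous variable. Then $d\Psi(s_k)/dk=s_k$ and $ds_k/dk=1/B_k$, so

$$T_{k+1}/T_k=-at_k\,(1+o(1)). \tag{29}$$

For $g=0$ the saddle point is real, and $(-1)^kE_k<0$ for all large $k$. For $g>0$ the phase of $(-1)^kT_k$ advances by $\alpha+o(1)$ at each step, where $0<\alpha<\pi/2$. By (28), each half period of the cosine then produces exactly one sign change of $(-1)^kE_k$.

*The sign changes of $(-1)^kE_k$ therefore have density $(\arctan g)/\pi$. For the ECSC potential the density is $1/4$, in every state.*

The same phase advance shows that, of any two consecutive large $k$, at least one has $|E_k|\ge c|T_k|$. The analogous statement holds for the right side of (27), uniformly in $\delta$.

**Growth.** Put $\lambda=s_k+\ln s_k+\gamma+1$. By (13),

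$$k=\frac{2t_k}N(\lambda+o(1)),\qquad S(t_k)=\frac{2t_k}N(\lambda-1+o(1)).$$

Hence

$$t_ke^{-S(t_k)/k}=\frac{Nk}{2e\,(\lambda-1+o(1))},\qquad \lambda-1=\ln\frac{\sigma k}N-2+o(1).$$

This proves (3). For $g=0$ the formula holds for $|E_k|^{1/k}$ itself.

Table I compares it with the published coefficients of the Yukawa ground state [6]. The last two columns are hand arithmetic and play no part in the proof.

**Table I.** Yukawa $1s$ coefficients and Eq. (3) with the $o(1)$ dropped.

| $k$ | $E_k$ [6] | $\lvert E_k\rvert^{1/k}$ | Eq. (3) |
|---|---|---|---|
| 100 | $-7.6658\times10^{84}$ | 7.06 | 7.06 |
| 200 | $-1.1169\times10^{211}$ | 11.36 | 11.15 |
| 300 | $-5.1980\times10^{354}$ | 15.22 | 14.90 |
| 400 | $-1.1292\times10^{510}$ | 18.84 | 18.43 |

**Best truncation.** For $g>0$ a single remainder may vanish by accident, so we measure two consecutive ones. Let $\tau=1/(\delta\sqrt{1+g^2})$. By (27) and (29), for $k$ above a fixed $k_0$,

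$$\ln\max(|R_k|,|R_{k+1}|)=M(k)+O(\ln k+\ln\tau),\qquad M(k)=\operatorname{Re}\Psi(s_k)-k\ln\tau .$$

The derivative $M'(k)=\ln(|t_k|/\tau)$ increases with $k$ and is unbounded. So $M$ is least where $|t_k|=\tau$, and there $M=-\operatorname{Re}S(t_k)$. For $k\le k_0$ the remainders are bounded below by a power of $\delta$, since infinitely many $E_j$ are nonzero. Using (13) and (25), we find, as $\delta\to0^+$,

$$\min_k\,\max(|R_k|,|R_{k+1}|)=\exp\Big\{-\frac{2\tau}N\Big[\ln\frac{2\sigma\tau\ln\tau}{N^2}-2+o(1)\Big]\Big\}. \tag{30}$$

This accuracy is attained with $k\sim(2\tau/N)\ln\tau$ terms.

**Summation.** Every jump in (23) is $O(e^{-1/|a\zeta|})$. Hence $|R_k(\delta)|\le C^{k+1}k!\,|\delta|^k$ in the sector $|\arg\delta|\le\pi-\alpha-2\theta_1$, whose opening exceeds $\pi$.

Watson's theorem [14, Thm. XII.21] states that a function holomorphic in such a sector, with such bounds, equals the Borel sum of its series on the positive radius. Its use for energy levels goes back to Ref. [15]. Thus

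$$E(\delta)=\int_0^\infty e^{-x}\sum_{k\ge0}\frac{E_k\,(\delta x)^k}{k!}\,dx,\qquad 0<\delta<\delta_0. \tag{31}$$

By (3) the inner series is an entire function, so it needs no analytic continuation.

## IV. Concluding Remarks

The second-order ECSC energies of Ref. [1] cover three radial quantum numbers and have error of order $\delta^5$. Equation (27) gives the error of all high-order truncations, for every state and every $g$. The smallest error obtainable from partial sums is (30), which is below $e^{-C/\delta}$ for every $C$ when $\delta$ is small. The exact energy is recovered by (31). For $g=0$ the theorem proves the semiclassical growth law, together with its prefactor.

The constants, including $\delta_0$, are not computed. We claim no uniformity in $n$ or $\ell$, or as $g\to0$, where the two main rays merge. Whether (31) remains valid up to the critical screening parameter is not settled here.
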